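\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bO}{\overline\Omega}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[A topological obstruction for the Grad--Rubin problem]{A topological obstruction to the solvability of the MHS equations with Grad--Rubin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three dimensional magnetohydrostatic equations when the normal field is prescribed on the boundary and the tangential field on its inflow part. This problem is known to be solvable near suitable fields whose lines all cross the domain. We show that the restriction on the topology belongs to the problem and not to the method. If the domain is not the product of its inflow boundary with an interval, then generic data of class $C^{m,\alpha}$, $m\geq1$, admit no solution of class $C^{m,\alpha}$. Nothing is assumed about the size of the data or of the solution, or about its null points and closed lines. We also prove that, in any domain and for generic $C^{1,\alpha}$ data, a $C^{1,\alpha}$ solution has neither null points nor trapped lines.
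\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A perfectly conducting plasma at rest is in equilibrium when the Lorentz force balances the pressure gradient. The magnetic field $B$, the current $j$ and the pressure $p$ then satisfy the equations of magnetohydrostatics (MHS),
\begin{equation}\label{mhs}
j\times B=\nabla p,\qquad j=\curl B,\qquad \dv B=0 .
\end{equation}
They are a basic model both for the solar corona and for magnetic confinement. If $B$ is read as a velocity and $-p$ as the Bernoulli function, they are the steady incompressible Euler equations.

One of the boundary value problems that Grad and Rubin \cite{GR} attached to \eqref{mhs} in 1958 is
\begin{equation}\label{bvp}
\left\{\begin{array}{ll}
j\times B=\nabla p,\quad j=\curl B,\quad \dv B=0&\text{in }\Omega,\\
B\cdot n=f&\text{on }\pO,\\
B_\tau=g&\text{on }\pO_- .
\end{array}\right.
\end{equation}
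Here $n$ is the outer unit normal, $B_\tau=B-(B\cdot n)n$, and $\pO_\pm=\{\pm f>0\}$. For a fluid, one gives the whole velocity where it enters and the normal velocity where it leaves.

Problem \eqref{bvp} was solved near a uniform field in flat periodic channels in \cite{AV,ASV}. S\'anchez-Sim\'on del Pino and Vel\'azquez \cite{SV} then treated curved domains. They start from an equilibrium with small current and no zeros, whose lines run from $\pO_-$ to $\pO_+$, and they assume that a certain boundary operator is injective. They obtain a $C^{2,\alpha}$ solution for all data that are $C^{2,\alpha}$ close to those of this equilibrium. The hypotheses hold between two concentric spheres and in nearby domains. The exterior problem near a dipole is studied in \cite{SV2}. For other boundary conditions, the existence theorems in \cite{Al,Bi,BW,TX} also work with fields whose lines cross the domain.

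Such fields do not exist in most domains, for instance in a ball with two cavities or with a toroidal one. It is natural to ask whether \eqref{bvp} is still solvable there. Null points have long been suspected of producing singular currents: see \cite{Li} for sheared flows past a body, \cite{PNSP} for the local structure of nulls, and \cite{CP} for numerical evidence. Those studies concern fields close to a given configuration. They leave open that the problem has some other solution, far from the potential field, with degenerate nulls or with regions of closed lines. The current in such regions is not determined by transport from the boundary, and could conceivably adjust itself to remove the singularities.

We prove that for generic data this does not happen. To our knowledge this is the first nonexistence theorem for \eqref{bvp} that places no restriction on the size, the symmetry or the field lines of the solution. A generic nonexistence theorem for a different problem, in which the topology of a field tangent to the boundary is prescribed, is proved in \cite{EP}.

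\subsection{General assumptions}\label{ss:ass}
Throughout, $\Omega\subset\R^3$ is a bounded connected open set with $C^\infty$ boundary. The connected components of $\pO$ are divided into two nonempty families, with unions $\pO_-$ and $\pO_+$. We say that $\Omega$ is a \emph{product} if some homeomorphism $\bO\to\pO_-\times[0,1]$ sends $\pO_-$ onto $\pO_-\times\{0\}$ and $\pO_+$ onto $\pO_-\times\{1\}$. The three dimensional shells of \cite{SV} are products.

We fix
\[
s=m+\alpha,\qquad m\in\{1,2,\dots\},\quad 0<\alpha<1,
\]
and write $C^s=C^{m,\alpha}$. The data $(f,g)$ are \emph{admissible} if $\pm f>0$ on $\pO_\pm$, $\int_{\pO}f\,dS=0$, and $g$ is tangent to $\pO_-$. A \emph{$C^s$ solution} is a solution with $B\in C^s(\bO)$. Then $p\in C^s(\bO)$ too.

We denote by $\mathcal D^s$ the set of admissible data that are limits of smooth data in the $C^s$ norm. It is an open subset of a separable Banach space. A property is \emph{generic} if it holds on a set containing a countable intersection of open dense subsets of $\mathcal D^s$.

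\subsection{Main ideas and techniques}
Our main result is the following.

\begin{theorem}\label{t:main}
Assume that $\Omega$ is not a product. For every $N$, the data for which \eqref{bvp} has a solution with $\|B\|_{C^s(\bO)}\le N$ form a closed nowhere dense subset of $\mathcal D^s$. In particular, for generic data in $\mathcal D^s$ the problem \eqref{bvp} has no $C^s$ solution.
\end{theorem}

The case $m=2$ is the functional setting of \cite{SV}. For $m=1$ we can describe the solutions in every domain.

\begin{theorem}\label{t:structure}
Let $1<s<2$, and let $\Omega$ be a product or not. For generic data in $\mathcal D^s$, every $C^s$ solution of \eqref{bvp} is nowhere zero, and each of its field lines runs from $\pO_-$ to $\pO_+$ in finite time.
\end{theorem}

Thus the assumption on the field lines that underlies the transport method of \cite{Al,SV} holds automatically for generic data. In the language of fluids, the flow has no stagnation points and no recirculation zones.

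The idea of the proofs is to probe an unknown solution with short waves. We add to $g$ a fixed lacunary series, which contains waves of every direction and polarization at arbitrarily small scales. After magnifying around a point of $\pO_-$, the problem becomes a linear one in a half space. Solving it shows that every wave of current compatible with a steady state is injected into the domain. This is a pointwise form of the ellipticity of the boundary operator in \cite{SV}.

We then magnify along the field line. Each wave evolves according to the ordinary differential equations for Kelvin waves \cite{CC}, which are the basis of the short wave instability criteria of \cite{FV,LH}. Since the solution belongs to $C^s$, no wave can be amplified beyond a fixed factor, however long the line is. This one bound is so restrictive that the map taking the entry point of a line to its exit point must extend to a homeomorphism. The use of magnification and Liouville theorems in H\"older classes is in the spirit of \cite{Si}.

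The generic data above are no smoother than $C^s$. Our last result shows that smoothness of the data does not restore the perturbation theory near a field with nulls.

\begin{theorem}\label{t:smooth}
Let $B_0=\nabla\phi$, with $\phi\in C^\infty(\bO)$ harmonic, and suppose that its data $(f,g_0)$ are admissible. Assume that $B_0$ has zeros and that all of them are nondegenerate. There is a nonzero linear functional $\ell$ on the smooth tangent fields of $\pO_-$, continuous in the $C^1$ norm, with the following property. If $\ell(\tilde g)\ne0$, there is $\eta>0$ such that for no $\varepsilon\neq0$ do the data $(f,g_0+\varepsilon\tilde g)$ admit a solution $B\in C^2(\bO)$ with $\|B-B_0\|_{C^1}<\eta$.
\end{theorem}

If $\Omega$ is not a product, every admissible potential field has zeros, since otherwise its flow would give a product structure. By Sard's theorem the zeros become nondegenerate after adding almost any small constant vector.

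\begin{remark}
Theorem \ref{t:main} does not exclude solutions that are less regular than the data. For $C^\infty$ data it shows that no bound on the $C^s$ norm of a solution can hold locally uniformly in $\mathcal D^s$. We do not decide whether there are $C^\infty$ data with no classical solution at all, nor whether all large data are solvable in a product.
\end{remark}

\subsection{Plan of the paper}
Section \ref{s:outline} states a version of Theorems \ref{t:main} and \ref{t:structure} for explicit data and deduces both theorems from it. Section \ref{s:aux} collects elementary tools. The magnification argument is in Section \ref{s:blow}, and its consequences for the field lines are drawn in Section \ref{s:lines}. Theorem \ref{t:smooth} is proved in Section \ref{s:smooth}.

\section{Main result and outline of the proof}\label{s:outline}

Let $B$ be a $C^s$ solution with admissible data. We extend $B$ and $p$ to compactly supported $C^s$ functions on $\R^3$, and denote by $X_t$ the flow of $B$. For $x\in\pO_-$, let $T(x)\in(0,\infty]$ be the time at which $X_t(x)$ reaches $\pO_+$. The \emph{trapped set} and the \emph{exit map} are
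\[
K=\{x\in\pO_-:T(x)=\infty\},\qquad \Phi:\pO_-\setminus K\to\pO_+,\quad\Phi(x)=X_{T(x)}(x).
\]
The field is transverse to $\pO$. Hence $K$ is compact, and $\Phi$ is a $C^1$ diffeomorphism onto an open set that preserves the flux measure $|f|\,dS$. The map $(x,t)\mapsto X_t(x)$, $0\le t<T(x)$, is injective and has Jacobian $|f(x)|$. Therefore $\int_{\pO_-} T|f|\,dS\le|\Omega|$, and
\begin{equation}\label{null}
K\text{ has zero area.}
\end{equation}

We now define the lacunary series.

\begin{definition}\label{d:W}
Let $\mathcal P$ be the compact set of quadruples $(e_1,e_2,\xi_1,\xi_2)$ of vectors of $\R^3$ with $|e_l|\le1$ and $|\xi_l|=1$. Fix a sequence $(e_1^n,e_2^n,\xi_1^n,\xi_2^n)$ in $\mathcal P$ that accumulates at every point of $\mathcal P$. With $r_n=2^{-n^2}$, put
\[
W(x)=\sum_{n\ge1}r_n^{s}\sum_{l=1,2}e_l^n\cos\Big(\frac{\xi_l^n\cdot x}{r_n}\Big).
\]
\end{definition}

The partial sums converge uniformly and are bounded in $C^s(\R^3)$, by Lemma \ref{l:W} below.

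\begin{theorem}\label{t:explicit}
Let $(f,g_0)$ be smooth admissible data and let $\delta\neq0$. Suppose that $B$ is a $C^s$ solution of \eqref{bvp} with
\begin{equation}\label{data}
g=g_0+\delta W_\tau .
\end{equation}
\begin{enumerate}
\item[(i)] The set $K$ is totally disconnected, and $\Phi$ extends to a homeomorphism $\pO_-\to\pO_+$ that preserves the flux measure. If $\pO_-$ is connected, then $\Omega$ is a product.
\item[(ii)] If $s<2$, then $K=\emptyset$, $B$ has no zeros, and every field line runs from $\pO_-$ to $\pO_+$.
\end{enumerate}
\end{theorem}

For example, if $\pO_-$ and $\pO_+$ are not homeomorphic, none of the data \eqref{data} has a $C^s$ solution. The roughness of $W$ is not an obstacle by itself. Between concentric spheres, with $s=2+\alpha$, $\delta$ small and $(f,g_0)$ the data of the radial field, the same data are solvable by \cite{SV}.

The proof rests on two propositions. For $x\in\pO_-$ and $0\le t<T(x)$ we write
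\[
\gamma(t)=X_t(x),\qquad F(t)=DX_t(x),\qquad A(t)=\big(\partial_lB_i(\gamma(t))\big)_{il},
\]
and abbreviate $B(\gamma(t))$, $j(\gamma(t))$ to $B(t)$, $j(t)$. The \emph{Kelvin system} along $\gamma$ is
\begin{equation}\label{kelvin}
k'=-A^Tk,\qquad b'=Ab-(j\cdot k)\,\frac{k\times b}{|k|^2}.
\end{equation}
It governs a wave of current $b(t)e^{ik(t)\cdot y}$. The waves that occur in a steady state are those with $k\cdot B=0$.

\begin{proposition}\label{p:bound}
Under the hypotheses of Theorem \ref{t:explicit} there is a constant $C$ with the following property. For every $x\in\pO_-$ and every solution of \eqref{kelvin} with $k(0)\neq0$ and $k(0)\cdot B(x)=k(0)\cdot b(0)=0$,
\begin{equation}\label{bound}
|k(t)|^{s-1}|b(t)|\le C\,|k(0)|^{s-1}|b(0)|,\qquad 0\le t<T(x).
\end{equation}
\end{proposition}

\begin{proposition}\label{p:circles}
Under the same hypotheses, each point of $\pO_-$ is the center of arbitrarily small coordinate circles that contain no critical point of $p|_{\pO_-}$.
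\end{proposition}

Both are proved in Section \ref{s:blow}. In Section \ref{s:lines} we deduce from \eqref{bound} that a trapped line must start at a critical point of $p$, and that even this is impossible when $s<2$. For larger $s$, Proposition \ref{p:circles} shows that the remaining set is too small to change the topology. We first explain how the generic statements follow.

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:structure}, assuming Theorem \ref{t:explicit}]
Let $\mathcal F_N$ be the set of admissible $C^s$ data that have a solution with $\|B\|_{C^s}\le N$. Let $\mathcal F_N'$ be the set of those that have such a solution with $K\ne\emptyset$. By the Arzel\`a--Ascoli theorem, $\mathcal F_N$ is closed among admissible data under uniform convergence. The same holds for $\mathcal F'_N$, because reaching $\pO_+$ in finite time is stable under small changes of the initial point and $C^1$ small changes of the field.

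Suppose that $\Omega$ is not a product and that $\mathcal F_N\cap\mathcal D^s$ has interior points. We choose a smooth interior point $(f,g_0)$. If $\pO_-$ is disconnected, we also arrange that the flux through one of its components differs from the flux through each component of $\pO_+$. Let $W^{(n)}$ be the partial sums of $W$. For small $\delta>0$, all the smooth data $(f,g_0+\delta W^{(n)}_\tau)$ lie in $\mathcal F_N$. Hence so does their uniform limit $(f,g_0+\delta W_\tau)$. This contradicts Theorem \ref{t:explicit}(i), and Theorem \ref{t:main} follows.

If $s<2$, the same argument and Theorem \ref{t:explicit}(ii) show that $\mathcal F'_N\cap\mathcal D^s$ is nowhere dense. So for generic data every $C^s$ solution has $K=\emptyset$. In that case the union of the lines issuing from $\pO_-$ is compact and relatively open in $\bO$, and therefore equals $\bO$. This proves Theorem \ref{t:structure}.
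\end{proof}

\section{Some auxiliary results}\label{s:aux}

\subsection{Rescaled Taylor remainders}
Let $\sigma=l+\alpha$ with $l\ge0$ an integer. For $\varphi\in C^\sigma$ and a point $z$, let $P_z\varphi$ be the Taylor polynomial of degree $l$ of $y\mapsto\varphi(z+y)$ at $y=0$, and put
\[
R^\sigma_{z,r}\varphi(y)=r^{-\sigma}\big[\varphi(z+ry)-P_z\varphi(ry)\big].
\]
Equivalently, $R^\sigma_{z,r}\varphi$ has zero $l$-jet at the origin and
\begin{equation}\label{top}
D^lR^\sigma_{z,r}\varphi(y)=r^{-\alpha}\big[D^l\varphi(z+ry)-D^l\varphi(z)\big].
\end{equation}
Limits as $r\to0$ are always taken in $C^l_{\rm loc}$. We write $u\equiv u'$ if $u-u'$ is a polynomial.

\begin{lemma}\label{l:R}
Let $\varphi,\psi\in C^\sigma$, and let $\Gamma$ be a smooth map with $\Gamma(0)=z$.
\begin{enumerate}
\item[(a)] The family $R^\sigma_{z,r}\varphi$ is precompact. Every limit $v$ satisfies $[D^lv]_{C^\alpha}\le[D^l\varphi]_{C^\alpha}$ and $|v(y)|\le C|y|^\sigma$. If $D^l\varphi$ is Lipschitz, the limit is zero.
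\item[(b)] $R^\sigma_{z,r}(\varphi\psi)-\varphi(z)R^\sigma_{z,r}\psi-\psi(z)R^\sigma_{z,r}\varphi\to0$.
\item[(c)] $R^\sigma_{0,r}(\varphi\circ\Gamma)-(R^\sigma_{z,r}\varphi)\circ D\Gamma(0)\to0$.
\item[(d)] If $l\ge1$, then $\partial_iR^\sigma_{z,r}\varphi=R^{\sigma-1}_{z,r}\partial_i\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (d) follow from \eqref{top}. For (b) and (c), apply the Leibniz and chain rules in \eqref{top}. The terms that have been dropped are $O(r^{1-\alpha}+r^\alpha)$ on compact sets.
\end{proof}

\begin{lemma}\label{l:W}
The partial sums of $W$ are bounded in $C^s(\R^3)$. Given $z\in\R^3$ and $(e_1,e_2,\xi_1,\xi_2)\in\mathcal P$, there are phases $\theta_1,\theta_2$ and a sequence $r\to0$ along which
\[
\lim R^s_{z,r}W\equiv\sum_{l=1,2}e_l\cos(\xi_l\cdot y+\theta_l).
\]
\end{lemma}

\begin{proof}
Over a distance $\rho$, the $m$-th derivatives of the $i$-th term of $W$ change by at most $Cr_i^\alpha\min(1,\rho/r_i)$. The sum of these numbers is at most $C\rho^\alpha$, which gives the first claim. For $r=r_n$ and $y$ bounded, the terms with $i\ne n$ contribute to \eqref{top} at most
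\[
C\sum_{i<n}(r_n/r_i)^{1-\alpha}+C\sum_{i>n}(r_i/r_n)^\alpha ,
\]
which tends to zero. It remains to take a subsequence along which the parameters tend to the given ones and the phases $\xi_l^n\cdot z/r_n$ converge modulo $2\pi$.
\end{proof}

\subsection{Transport along field lines}
If $Z$ and $G$ are continuous on $\bO$ and $B\cdot\nabla Z=G$ in the sense of distributions, then $\frac{d}{dt}Z(X_tz)=G(X_tz)$ along every field line in $\bO$. Indeed, since $B\in C^1$, the commutator of $B\cdot\nabla$ with a mollifier, applied to $Z$, tends to zero locally uniformly.

The curl of the force balance is $(B\cdot\nabla)j=(j\cdot\nabla)B$. Thus $j'=Aj$, and
\begin{equation}\label{cauchy}
B(t)=F(t)B(x),\qquad j(t)=F(t)j(x).
\end{equation}
Differentiating the same equation, we find for $|\beta|=m-1$
\begin{equation}\label{G}
(B\cdot\nabla)\partial^\beta j=G_\beta:=\partial^\beta\big((j\cdot\nabla)B\big)-[\partial^\beta,B\cdot\nabla]j\in C^\alpha(\bO).
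\end{equation}

\subsection{The Kelvin system}
We have $\operatorname{tr}A=0$, $\det F=1$ and $(A-A^T)u=j\times u$. For all vectors $u,u'$ it follows that
\begin{equation}\label{cross}
Au\times u'+u\times Au'=-A^T(u\times u'),\qquad Fu\times Fu'=F^{-T}(u\times u').
\end{equation}
The first identity also holds with $A$ and $A^T$ exchanged, and the second with $F$ and $F^{-T}$ exchanged.

\begin{lemma}\label{l:kelvin}
For solutions of \eqref{kelvin}, $k(t)=F(t)^{-T}k(0)$, and $k\cdot B$, $k\cdot j$, $k\cdot b$ are constant. If $b_1,b_2$ are solutions with the same $k$ and are orthogonal to it, then $b_1\times b_2=\kappa k$ with $\kappa$ constant.
\end{lemma}

\begin{proof}
The first statements follow from \eqref{kelvin} and \eqref{cauchy}. For the last one, note that
\[
(k\times b_1)\times b_2+b_1\times(k\times b_2)=k\times(b_1\times b_2)=0 .
\]
By \eqref{cross}, $b_1\times b_2$ therefore solves the same linear equation as $k$.
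\end{proof}

\section{Magnification of a solution}\label{s:blow}

In this section and the next, $B$ satisfies the hypotheses of Theorem \ref{t:explicit}.

\subsection{The limit at the inflow boundary}
Fix $x\in\pO_-$ and put
\[
\nu=-n(x),\qquad \mu=-f(x)>0,\qquad \HH=\{y:y\cdot\nu>0\}.
\]
Thus $B(x)=g(x)+\mu\nu$. For a unit vector $\xi\in\partial\HH$ and a complex vector $d$ orthogonal to $\nu$, define
\begin{gather*}
k_\xi=\xi-\mu^{-1}(\xi\cdot g(x))\,\nu,\qquad \varpi(\xi,d)=i\mu\,\xi\cdot d-g(x)\cdot d,\\
b(\xi,d)=i\mu^{-1}\Big[\big((\xi\times d)\cdot\nu\big)B(x)-\varpi(\xi,d)\,\xi\times\nu\Big].
\end{gather*}
Every nonzero vector orthogonal to $B(x)$ is a multiple of some $k_\xi$, and $B(x)$, $\xi\times\nu$ form a basis of $k_\xi^\perp$. If $b(\xi,d)=0$, then $d$ is a multiple of $\xi$. Since
\begin{equation}\label{varpi}
\varpi(\xi,\xi)=i\mu-g(x)\cdot\xi\neq0,
\end{equation}
this forces $d=0$. So $d\mapsto b(\xi,d)$ is an isomorphism onto the complexification of $k_\xi^\perp$. By compactness, its inverse is bounded uniformly in $x$ and $\xi$.

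\begin{lemma}\label{l:boundary}
Let $(e_1,e_2,\xi_1,\xi_2)\in\mathcal P$ consist of vectors tangent to $\pO_-$ at $x$. There are phases $\theta_l$ and a sequence $r\to0$ along which $v=\lim R^s_{x,r}B$ and $q=\lim R^s_{x,r}p$ exist and, with $d_l=\delta e^{i\theta_l}e_l$,
\[
q\equiv\re\sum_l\varpi(\xi_l,d_l)e^{ik_{\xi_l}\cdot y},\qquad
\curl v\equiv\re\sum_lb(\xi_l,d_l)e^{ik_{\xi_l}\cdot y}\qquad\text{in }\overline\HH .
\]
Moreover, $D^{m-1}\curl v$ is constant in $\HH$ in the direction $B(x)$.
\end{lemma}

\begin{proof}
Take the sequence of Lemma \ref{l:W}, and a subsequence along which both limits exist. Put $w=\curl v$. The sets $(\Omega-x)/r$ converge to $\HH$, and $R^{s-1}_{x,r}B\to0$. Hence Lemma \ref{l:R}, applied to the equations and to the boundary values $B=fn+g_0+\delta W_\tau$, gives
\begin{equation}\label{half}
\dv v=0,\quad \nabla q=w\times B(x)\quad\text{in }\overline\HH,\qquad
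v\equiv\re\sum_ld_le^{i\xi_l\cdot y}\quad\text{on }\partial\HH .
\end{equation}

The function $\Pi=q+B(x)\cdot v$ satisfies $\nabla\Pi=(B(x)\cdot\nabla)v$. It is therefore harmonic in $\HH$. On $\partial\HH$ we have $v\cdot\nu\equiv0$, and $\partial_\nu(v\cdot\nu)$ equals minus the tangential divergence of $v$. Thus
\[
\partial_\nu\Pi\equiv-\re\sum_li\mu\,(\xi_l\cdot d_l)\,e^{i\xi_l\cdot y}\qquad\text{on }\partial\HH.
\]
A harmonic function in $\HH$ with polynomial growth and polynomial Neumann data is a polynomial. To see this, subtract a harmonic polynomial with the same Neumann data, reflect evenly, and use Liouville's theorem. Consequently
\[
\Pi\equiv\re\sum_li\mu\,(\xi_l\cdot d_l)\,e^{i\xi_l\cdot y-\nu\cdot y}.
\]
This gives the formula for $q=\Pi-B(x)\cdot v$ on $\partial\HH$. It extends to $\overline\HH$ because $B(x)\cdot\nabla q=0$ by \eqref{half}.

On $\partial\HH$, the component $w\cdot\nu$ is the tangential curl of the boundary values of $v$. The identity
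\[
\mu w=(w\cdot\nu)B(x)-(w\times B(x))\times\nu=(w\cdot\nu)B(x)-\nabla q\times\nu
\]
then gives the formula for $w$ on $\partial\HH$.

Finally, by \eqref{G} the function $Z=D^{m-1}j$ is Lipschitz along field lines. For $y\in\HH$ and $\lambda>0$ we have $X_{\lambda r}(x+ry)=x+r(y+\lambda B(x))+O(r^2)$. Hence
\begin{equation}\label{inv}
r^{-\alpha}\big|Z\big(x+r(y+\lambda B(x))\big)-Z(x+ry)\big|\le C(r^{1-\alpha}+r^\alpha).
\end{equation}
So $D^{m-1}w$ is constant in the direction $B(x)$. In particular $(B(x)\cdot\nabla)w$ is a polynomial in $\HH$, and the formula for $w$ extends to $\overline\HH$.
\end{proof}

\subsection{The limit along a field line}

\begin{proof}[Proof of Proposition \ref{p:bound}]
Fix $x$ and unit tangent vectors $\xi$, $e$. Apply Lemma \ref{l:boundary} with $\xi_1=\xi_2=\xi$, $e_1=e$ and $e_2=0$. It provides a sequence $r\to0$ along which the rescaled current converges in $\HH$ to
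\[
w_0=\re\big(b_0e^{ik_\xi\cdot y}\big)+\text{polynomial},\qquad b_0=b(\xi,\delta e^{i\theta_1}e).
\]
We use this formula to define $w_0$ on all of $\R^3$. Then $D^{m-1}w_0$ is constant in the direction $B(x)$ on $\R^3$.

\emph{Step 1: compactness.} Let $Z=D^{m-1}j$ and $G=(G_\beta)$, and put
\[
Z_r(t,\cdot)=R^\alpha_{\gamma(t),r}Z,\qquad G_r(t,\cdot)=R^\alpha_{\gamma(t),r}G .
\]
Both are uniformly $C^\alpha$ in $y$ and bounded by $C|y|^\alpha$. Let $0\le t_0\le t<T(x)$, and let $y$ range in a compact subset of $\R^3$ if $t_0>0$, or of $\HH$ if $t_0=0$. For small $r$, the line through $\gamma(t_0)+ry$ remains in $\Omega$ for a time $t-t_0$. Put
\[
Y_r(\tau)=\frac{X_{\tau-t_0}(\gamma(t_0)+ry)-\gamma(\tau)}{r}\ \longrightarrow\ F(\tau)F(t_0)^{-1}y .
\]
Integrating \eqref{G} along this line and along $\gamma$, and subtracting, we get
\begin{equation}\label{int}
Z_r(t,Y_r(t))-Z_r(t_0,y)=\int_{t_0}^tG_r(\tau,Y_r(\tau))\,d\tau .
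\end{equation}
Thus $Z_r$ is equicontinuous on compact subsets of $(0,T(x))\times\R^3$. We pass to a subsequence along which it converges locally uniformly.

For each fixed $t>0$, the whole family $R^s_{\gamma(t),r}B$ now converges along this subsequence. Indeed, any two limits are divergence free on $\R^3$ and have the same curl. Their difference is harmonic and bounded by $C|y|^s$, so it vanishes because $s$ is not an integer. Call the limit $v(t,\cdot)$, and put $w=\curl v$. Then $D^{m-1}w=\lim Z_r$, and
\begin{equation}\label{holder}
[D^{m-1}w(t,\cdot)]_{C^\alpha}\le C\|B\|_{C^s},
\end{equation}
with $C$ independent of $x$ and $t$.

\emph{Step 2: the limit equation.} Expand $G_\beta$ by the Leibniz rule. By Lemma \ref{l:R}, only the terms containing a derivative of $B$ of order $m$ survive in the limit, and
\[
\lim R^\alpha_{\gamma(t),r}G_\beta=A\,\partial^\beta w+(j(t)\cdot\nabla)\partial^\beta v-[\partial^\beta,Ay\cdot\nabla]w .
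\]
By dominated convergence in \eqref{int}, for all $|\beta|=m-1$,
\[
\partial^\beta\Big(\partial_tw+(Ay\cdot\nabla)w-Aw-(j(t)\cdot\nabla)v\Big)=0
\]
in the sense of distributions on $(0,T(x))\times\R^3$. All these functions have polynomial growth, so we may take the Fourier transform in $y$. On $\{k\ne0\}$ we have $\hat v=ik\times\hat w/|k|^2$, and therefore
\begin{equation}\label{fourier}
\partial_t\hat w-(A^Tk\cdot\nabla_k)\hat w=A\hat w-(j\cdot k)\frac{k\times\hat w}{|k|^2}\qquad\text{on }\{k\neq0\}.
\end{equation}

\emph{Step 3: the initial value.} Taking $t_0=0$ in \eqref{int}, we get for small $t$
\[
\big|D^{m-1}w(t,F(t)y)-D^{m-1}w_0(y)\big|\le Ct|y|^\alpha,\qquad y\in\HH .
\]
The argument of \eqref{inv} shows that $D^{m-1}w(t,\cdot)$ is constant in the direction $B(t)=F(t)B(x)$. So the left side is unchanged when a multiple of $B(x)$ is added to $y$. Since $B(x)$ is transverse to $\partial\HH$, the estimate holds on all of $\R^3$, with $1+|y|$ in place of $|y|$. Hence $\hat w(t)\to\hat w_0$ as distributions on $\{k\ne0\}$ when $t\to0$.

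\emph{Step 4: conclusion.} The coefficients of \eqref{fourier} are smooth in $k\neq0$ and continuous in $t$. Solving the adjoint system along the characteristics preserves $C_c^\infty(\R^3\setminus\{0\})$. By duality, a solution of \eqref{fourier} is thus determined by its initial value. The characteristic equations are \eqref{kelvin}, and the flow in $k$ preserves volume. We conclude that
\[
w(t,y)\equiv\re\big(b(t)e^{ik(t)\cdot y}\big),
\]
where $(k,b)$ solves \eqref{kelvin} with initial value $(k_\xi,b_0)$. By \eqref{holder}, the polynomial part of $D^{m-1}w(t,\cdot)$ is constant, and
\[
|k(t)|^{s-1}|b(t)|\le C\|B\|_{C^s}.
\]
Let $e$ run through an orthonormal basis of the tangent plane. The two resulting vectors $b_0$ form a basis of the complexification of $k_\xi^\perp$, and the dual basis is bounded by $C/|\delta|$. The equation for $b$ is linear, and it is unchanged when $k$ is multiplied by a constant. This proves \eqref{bound}.
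\end{proof}

\subsection{Critical points of the pressure}

\begin{proof}[Proof of Proposition \ref{p:circles}]
Let $h\in C^s$ be the expression of $p|_{\pO_-}$ in a smooth chart. Take any point of the chart as the origin, and any linear coordinates $(y_1,y_2)$. We apply Lemma \ref{l:boundary} with $e_l=\xi_l$, choosing $\xi_l$ so that the pull-back of $\xi_l\cdot y$ by the differential of the chart is a multiple of $y_l$. By \eqref{varpi} and Lemma \ref{l:R}(c), along some sequence $r\to0$,
\begin{equation}\label{hlim}
R^s_{0,r}h\longrightarrow\varphi_1(y_1)+\varphi_2(y_2)\quad\text{in }C^1_{\rm loc}.
\end{equation}
Here each $\varphi_l$ is a nonconstant sinusoid plus a polynomial. In particular the zeros of $\varphi_l'$ are isolated.

For $2\le l\le m$, let $\mathcal Z_l$ be the set of points where the derivatives of $h$ of orders $1,\dots,l-1$ vanish, but some derivative of order $l$ does not. Let $\mathcal Z_*$ be the closed set where those of orders $1,\dots,m$ vanish. These sets partition the critical set.

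\emph{Each $\mathcal Z_l$ has zero length.} Locally, $\mathcal Z_l$ lies on a $C^1$ curve $\{Lh=0\}$, where $L$ is a derivative of order $l-1$ with $\nabla Lh\neq0$. Suppose that it has positive length. Place the origin at one of its density points on this curve, with the $y_1$ axis tangent to the curve. Let $Q$ be the Taylor polynomial of $h$ of degree $m$ at the origin.

The set $\{LQ=0\}$ is an analytic curve near the origin, with the same tangent. For $z\in\mathcal Z_l$ we have $|LQ(z)|\le C|z|^{s-l+1}$. So there is a point $z'$ on this analytic curve with
\[
|z-z'|\le C|z|^{s-l+1}=o(|z|).
\]
We claim that
\begin{equation}\label{d1h}
\partial_1h(z')=o(|z|^{s-1}).
\end{equation}
If $l\ge3$, Taylor's formula at $z$ gives $|\nabla h(z')|\le C|z-z'|^{l-1}$, and
\[
(s-l+1)(l-1)-(s-1)=(s-l)(l-2)>0 .
\]
If $l=2$, then $\nabla h$ vanishes on a set that accumulates at the origin along the $y_1$ axis. Hence $\nabla\partial_1h(0)=0$, and $\partial_1h(z')=o(|z-z'|)$. This proves \eqref{d1h}.

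Since $\partial_1(h-Q)(z')=O(|z|^{s-1})$, we also have $\partial_1Q(z')=O(|z|^{s-1})$. The restriction of $\partial_1Q$ to the analytic curve is analytic, so it vanishes at the origin to order at least $m>s-1$. Together with \eqref{d1h}, this gives
\[
\partial_1(h-Q)(z')=o(|z|^{s-1}).
\]
By density, for each $t\ne0$ there are points $z_r\in\mathcal Z_l$ with $z_r/r\to(t,0)$ as $r\to0$. Now \eqref{hlim} yields $\varphi_1'(t)=0$ for all $t\neq0$, a contradiction.

\emph{Choice of the circles.} Near a point outside $\mathcal Z_*$, the critical set has zero length. Almost every small circle centered at that point therefore avoids it. At a point of $\mathcal Z_*$ the Taylor polynomial is constant, so $r^{1-s}\nabla h(ry)$ converges to $(\varphi_1'(y_1),\varphi_2'(y_2))$. This field has isolated zeros, so it does not vanish on some circle $|y|=\rho$. For small $r$ in the sequence, $\nabla h$ does not vanish on the circle of radius $\rho r$.
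\end{proof}

\section{Field lines and the topology of the domain}\label{s:lines}

\subsection{Trapped lines}
We first bound the transverse distortion of the flow.

\begin{lemma}\label{l:k}
If $k(0)\cdot B(x)=0$, then $|k(t)|\le C|k(0)|$. In particular
\begin{equation}\label{trans}
|B(t)\times F(t)e|\le C|e|\qquad\text{for all }x\in\pO_-,\ 0\le t<T(x),\ e\in\R^3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $k(0),b_1(0),b_2(0)$ be orthonormal. By Lemma \ref{l:kelvin}, $b_1\times b_2=\pm k$. Then \eqref{bound} gives
\[
|k|^{2s-1}\le\big(|k|^{s-1}|b_1|\big)\big(|k|^{s-1}|b_2|\big)\le C^2 .
\]
By \eqref{cauchy} and \eqref{cross}, $B(t)\times F(t)e$ is the solution $k$ with initial value $B(x)\times e$.
\end{proof}

If $x\in K$, then $\gamma([1,\infty))$ is at positive distance from $\pO$. Indeed, a line that comes close to $\pO_+$ exits, and near $\pO_-$ the distance to the boundary increases along the flow.

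\begin{lemma}\label{l:slow}
If $x\in K$, then $\inf_t|B(t)|=0$.
\end{lemma}

\begin{proof}
Suppose that $|B(t)|\ge c>0$. Let $N_t$ be the plane through $\gamma(t)$ orthogonal to $B(t)$. For $x'\in\pO_-$ close to $x$ and $t\geq1$, we follow the intersection
\[
\psi_t(x')=X_{\tau(t,x')}(x')\in N_t,\qquad \tau(1,x')\text{ close to }1,
\]
for as long as $|\psi_t(x')-\gamma(t)|<\rho$. We take $\rho$ smaller than the distance from $\gamma([1,\infty))$ to $\pO$, and so small that $\rho\|\nabla B\|_\infty\le c/10$. Differentiating the condition $\psi_t\in N_t$, we get
\[
\partial_t\tau=\frac{|B(t)|^2-(\psi_t-\gamma(t))\cdot A(t)B(t)}{B(\psi_t)\cdot B(t)}\in[\tfrac12,2].
\]

For $e$ tangent to $\pO_-$, the derivative $\partial_e\psi_t$ is orthogonal to $B(t)$. It differs from $DX_\tau(x')e$ by a multiple of $B(\psi_t)$. Applying \eqref{trans} on the line of $x'$, we find $|\partial_e\psi_t|\le C'|e|$, with $C'$ independent of $t$.

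Take a small disc around $x$, of radius less than $\rho/(2C')$. As long as $\psi_t$ is defined on the whole disc, it satisfies $|\psi_t-\gamma(t)|\le\rho/2$ there. Hence it is defined for all $t\ge1$, and $\tau\to\infty$. The disc is then contained in $K$, which contradicts \eqref{null}.
\end{proof}

\begin{lemma}\label{l:regular}
If $x\in K$, then $\nabla p(x)=0$.
\end{lemma}

\begin{proof}
Suppose that $j(x)\times B(x)=\nabla p(x)\neq0$. Choose $k(0)$ with $k(0)\cdot B(x)=0$ and $k(0)\cdot j(x)=1$. Then $k\cdot j=1$ for all $t$. Since $j$ is bounded, $|k|$ is bounded below, and by Lemma \ref{l:k} it is bounded above.

By \eqref{bound}, the maps $b(0)\mapsto b(t)$ from $k(0)^\perp$ to $k(t)^\perp$ are uniformly bounded. By Lemma \ref{l:kelvin}, their determinants are bounded away from zero. Therefore
\begin{equation}\label{two}
|b(t')|\le C|b(t)|\qquad\text{for all }t,t'\ge0\text{ and all solutions }b\perp k .
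\end{equation}

By Lemma \ref{l:slow} there are $t_n\to\infty$ such that $\gamma(t_n)\to x_*\in\Omega$ with $B(x_*)=0$. We may assume that $k(t_n)\to k_*$. Put $A_*=\nabla B(x_*)$ and $j_*=j(x_*)$. Since $\gamma(t_n+t)\to x_*$ locally uniformly in $t$, we can pass to the limit in $j'=Aj$, in \eqref{kelvin} and in \eqref{two}. We obtain
\[
A_*j_*=0,\qquad k_*\cdot j_*=1,\qquad \sup_{t\in\R}|e^{-tA_*^T}k_*|<\infty .
\]
Moreover, for the Kelvin system with constant coefficients $A_*,j_*$ and $k(0)=k_*$, all solutions $b\perp k$ are bounded.

We also have $A_*^Tj_*=A_*j_*-j_*\times j_*=0$. So the plane $E=j_*^\perp$ is invariant under $A_*$ and $A_*^T$. The restriction $M=A_*|_E$ has trace zero, and $M\ne0$ because $j_*\neq0$.

\emph{Case $\det M\le0$.} Then $M$ is hyperbolic or nilpotent, and the boundedness of $e^{-tA_*^T}k_*$ on $\R$ forces $A_*^Tk_*=0$. Thus $k(t)=k_*$, and $k_*^\perp$ is an $A_*$-invariant complement of $j_*$. On it $A_*$ is similar to $M$. So there is $a_0\in k_*^\perp$ for which $a(t)=e^{-tA_*}a_0$ is unbounded as $t\to\infty$. Put $b=k_*\times a$. By \eqref{cross},
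\[
A_*b=-k_*\times A_*^Ta=-k_*\times A_*a-(j_*\cdot k_*)\,a .
\]
Since $a=-k_*\times b/|k_*|^2$, this says that $b$ solves the Kelvin system. It is unbounded, which is a contradiction.

\emph{Case $\det M>0$.} We have $\nabla p(x_*+y)=j_*\times A_*y+o(|y|)$. On $E$, the map $y\mapsto j_*\times My$ is symmetric and has determinant $|j_*|^2\det M>0$. Hence $x_*$ is a local extremum of the restriction of $p$ to the plane $x_*+E$.

The field $j$ is continuous and transverse to this plane near $x_*$. By Peano's theorem, every point near $x_*$ is joined to the plane by a short integral curve of $j$, and $p$ is constant along such a curve. Therefore $x_*$ is a local extremum of $p$ in $\R^3$. Since $p$ is constant on $\gamma$, we have $p(\gamma(t_n))=p(x_*)$. So $\gamma(t_n)$ is also a local extremum for large $n$. This contradicts $\nabla p(\gamma(t))=F(t)^{-T}\nabla p(x)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:explicit}(ii)]
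Suppose that $x\in K$. By Lemma \ref{l:regular}, $j(x)$ is parallel to $B(x)$. Let $k(0)$ be a unit vector orthogonal to $B(x)$. Then $j\cdot k=0$, so that $b(t)=F(t)b(0)$. Choose $b(0)=k(0)\times B(x)/|B(x)|^2$, so that $B(x)\times b(0)=k(0)$. By \eqref{cross}, $k(t)=B(t)\times b(t)$. Hence \eqref{bound} gives
\[
|k(t)|^s\le|B(t)|\,|k(t)|^{s-1}|b(t)|\le C|B(t)| .
\]
Apply this to two solutions $k_1,k_2$ whose initial values are an orthonormal basis of $B(x)^\perp$. By \eqref{cross}, $k_1\times k_2=\pm B(t)/|B(x)|$, and so
\[
|B(t)|\le C|B(t)|^{2/s}.
\]
Since $B(t)\neq0$ and $2/s>1$, the field is bounded away from zero along $\gamma$. This contradicts Lemma \ref{l:slow}. Thus $K=\emptyset$. As in Section \ref{s:outline}, the lines issuing from $\pO_-$ then fill $\bO$.
\end{proof}

\begin{remark}
This argument only involves lines close to $\gamma$. It therefore applies also when $f$ is smooth and changes sign on a component of $\pO$, as it does for a solar magnetic field. If $s<2$ and \eqref{data} holds on $\{f<0\}$, no line entering through $\{f<0\}$ can remain in $\Omega$ for all positive times with its $\omega$-limit set inside $\Omega$. In particular, no such line ends at an interior null point without touching the boundary again.
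\end{remark}

\subsection{The exit map}
We use two classical facts. A relatively closed, totally disconnected subset of a connected surface does not separate it \cite[Chapter IV]{HW}. A piecewise smooth embedded sphere in $\R^3$ bounds a closed ball \cite{Ax}.

\begin{proof}[Proof of Theorem \ref{t:explicit}(i)]
By Lemma \ref{l:regular} and Proposition \ref{p:circles}, every point of $\pO_-$ is the center of arbitrarily small coordinate discs $D$ with $\partial D\cap K=\emptyset$. In particular, $K$ is totally disconnected.

The vector $D\Phi(x)e$ is tangent to $\pO_+$ and differs from $F(T(x))e$ by a multiple of $B$. Since $B$ is transverse to $\pO_+$, \eqref{trans} gives
\[
|D\Phi|\le C\qquad\text{on }\pO_-\setminus K .
\]

\emph{Step 1: extension of $\Phi$.} Let $D$ be one of the open discs above. Then $\Phi(\partial D)$ is a Jordan curve of length at most $C\,\mathrm{length}(\partial D)$. If $D$ is small, this curve bounds an open disc $D'\subset\pO_+$, whose diameter and flux tend to zero with the radius of $D$.

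For each component $\Sigma$ of $\pO_-$, the set $\Sigma\setminus(\overline D\cup K)$ is connected, and its flux is larger than that of $D'$. Its image under $\Phi$ misses $\partial D'$, so it lies outside $\overline{D'}$. On the other hand, $\Phi$ is a local homeomorphism near $\partial D$, so its image meets $D'$. It follows that the connected set $\Phi(D\setminus K)$ lies in $D'$. In summary,
\begin{equation}\label{inout}
\Phi(D\setminus K)\subset D',\qquad \Phi\big(\pO_-\setminus(\overline D\cup K)\big)\cap\overline{D'}=\emptyset .
\end{equation}
Since $K$ is nowhere dense, the first inclusion shows that $\Phi$ has a continuous extension $\overline\Phi$ to $\pO_-$.

Let $x\ne x'$. Choose discs $D_1,D_2$ centered at $x$, with $\overline{D_1}\subset D_2$ and $x'\notin\overline{D_2}$. By \eqref{inout}, $\partial D_1'\subset D_2'$, and hence $\overline{D_1'}\subset D_2'$. Also $\overline\Phi(x)\in\overline{D_1'}$ and $\overline\Phi(x')\notin D_2'$. So $\overline\Phi$ is injective.

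By \eqref{null} and $\int_{\pO}f\,dS=0$, the image of $\Phi$ has full measure in $\pO_+$. The image of $\overline\Phi$ is compact, so it is all of $\pO_+$. Thus $\overline\Phi$ is a homeomorphism, and it preserves the flux measure.

\emph{Step 2: the product structure.} Assume that $\pO_-$ is connected. Since $K$ is compact and totally disconnected, it is covered by the interiors of finitely many disjoint smooth closed discs $\Delta_i$. Let $\Sigma$ be the complement of these interiors in $\pO_-$. It is connected, and the lines issuing from it form a set $\mathcal R$ homeomorphic to $\Sigma\times[0,1]$.

Let $\mathcal A_i\subset\mathcal R$ be the annulus swept out by $\partial\Delta_i$. The sets
\[
S_i=\Delta_i\cup\mathcal A_i\cup\overline\Phi(\Delta_i)
\]
are disjoint, piecewise $C^1$ embedded spheres with transverse corners. The connected set $\mathcal R\setminus\mathcal A_i$ lies on one side of $S_i$. The other spheres meet this set, so they lie on the same side. Let $V_i$ be the opposite side.

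Since $\pO\subset\mathcal R\cup\bigcup_lS_l$, the set $V_i$ contains no point of $\pO$. It meets $\Omega$ near $\mathcal A_i$. Hence $V_i\subset\Omega$. In particular $V_i$ is bounded, and $\overline{V_i}$ is a ball. The set $\mathcal R\cup\bigcup_i\overline{V_i}$ is closed and relatively open in $\bO$, so it equals $\bO$.

The product structure of $\mathcal A_i$ and the map $\overline\Phi$ give a homeomorphism $\partial(\Delta_i\times[0,1])\to S_i$. It extends radially to a homeomorphism $\Delta_i\times[0,1]\to\overline{V_i}$. Gluing these maps to $\Sigma\times[0,1]\to\mathcal R$ shows that $\Omega$ is a product.
\end{proof}

\section{Smooth data near a potential field}\label{s:smooth}

The proof of Theorem \ref{t:smooth} does not use magnification. It starts from the known fact that the current of an equilibrium vanishes at a nondegenerate null \cite{PNSP}, and follows the stable manifold of the null back to the boundary.

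\begin{proof}[Proof of Theorem \ref{t:smooth}]
The zeros of $B_0$ are finite in number and lie in $\Omega$. Let $x_0$ be one at which $\phi$ is smallest. The matrix $\nabla B_0(x_0)$ is symmetric, invertible and trace free. So $x_0$ is hyperbolic, and its stable manifold has dimension one or two.

Along a nonconstant line of this manifold, $\phi$ decreases strictly in backward time. Such a line cannot accumulate at a zero in backward time, by the choice of $x_0$. Hence it reaches $\pO_-$, and it does so transversally. The part $S_0$ of the stable manifold inside $\bO$ is therefore a compact arc or disc with boundary in $\pO_-$.

Let $B\in C^2(\bO)$ be a solution with data $(f,g_0+\varepsilon\tilde g)$ that is $C^1$ close to $B_0$. Compact parts of stable manifolds depend continuously on the field in the $C^1$ topology \cite[Chapter 2]{PM}. So $B$ has a hyperbolic zero $x_*$ whose stable manifold $S$ in $\bO$ is an arc or a disc, with $\partial S\subset\pO_-$ close to $\partial S_0$ in $C^1$.

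For $y\in S$, the vector $DX_t(y)j(y)=j(X_ty)$ stays bounded as $t\to\infty$. Vectors that are not tangent to $S$ grow exponentially under $DX_t$. Thus $j$ is tangent to $S$.

\emph{The disc.} By Stokes' theorem, the circulation of $B$ along $\partial S$ is zero. Since $g_0$ is a surface gradient, $\varepsilon\oint_{\partial S}\tilde g\cdot dl=0$. In this case we define
\[
\ell(\tilde g)=\oint_{\partial S_0}\tilde g\cdot dl .
\]

\emph{The arc.} By \eqref{cauchy}, $j=\lambda_\pm B$ on the two components of $S\setminus\{x_*\}$, with constants $\lambda_\pm$. Let $e$ be tangent to $S$ at $x_*$. Since $j\in C^1$, differentiation along $S$ gives $(e\cdot\nabla)j=\lambda_\pm(e\cdot\nabla)B$ at $x_*$. As $(e\cdot\nabla)B(x_*)\neq0$, we get $\lambda_+=\lambda_-$.

On $\pO_-$ we have $j\cdot n=\varepsilon\curl_{\pO}\tilde g$, where $\curl_{\pO}$ is the scalar surface curl. So $\varepsilon f^{-1}\curl_{\pO}\tilde g$ takes the same value at the two endpoints of $S$. If $x_1,x_2$ are the endpoints of $S_0$, we define
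\[
\ell(\tilde g)=\frac{\curl_{\pO}\tilde g}{f}(x_1)-\frac{\curl_{\pO}\tilde g}{f}(x_2).
\]

In both cases $\ell$ is nonzero and continuous in $C^1$. If $\ell(\tilde g)\ne0$, the same expression computed on $\partial S$ is nonzero once $\|B-B_0\|_{C^1}<\eta$, where $\eta$ depends on $\tilde g$ but not on $\varepsilon$. The identities above then force $\varepsilon=0$.
\end{proof}

\end{document}
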